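\documentclass[envcountsect,runningheads,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Neu}{\operatorname{P}}
\newcommand{\Gr}{\operatorname{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\IIone}{\mathrm{II}_1}
\newcommand{\person}[1]{\textsc{#1}}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{mydefinition}[theorem]{Definition}
\newtheorem{myremark}[theorem]{Remark}
\newtheorem{myexample}[theorem]{Example}
\newtheorem{myquestion}[theorem]{Question}
\newtheorem{mylemma}[theorem]{Lemma}
\newtheorem{myproposition}[theorem]{Proposition}
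\newtheorem{mycorollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{digression}[theorem]{Digression}
\newtheorem{results}[theorem]{Results}

\begin{document}
\title{Finite Categorical Axiomatizations of Infinite-Dimensional Quantum Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Finite Categorical Axiomatizations of Quantum Logics}
\institute{}
\maketitle

\begin{abstract}
Von Neumann proposed the projection lattices of factors as logics of quantum
mechanics. To characterize them he added a transition probability to the
lattice operations.

We show that the ortholattice operations suffice. Among countably complete
ortholattices, one first-order sentence characterizes the projection lattices
of all type $\IIone$ factors, and another those of all infinite-dimensional
factors with separable predual. Individual factors can be singled out as well:
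the logics of the hyperfinite $\IIone$ factor, of the hyperfinite
$\mathrm{III}_1$ factor, and of every other explicitly given separable factor
of infinite dimension are each the only countably complete model of one
sentence.

The underlying reason is that quantified quantum logic over such a factor has
exactly the expressive power of second-order arithmetic. Whether it
distinguishes the logics of \emph{all} separable factors turns out to be
independent of ZFC.
\end{abstract}

The arguments below combine lattice theory, operator algebras, and logic. We
therefore collect the facts needed from these areas at the outset and give the
constructions themselves in full.

\section{Introduction}

Which lattices can serve as the system of propositions about a quantum system?
\person{Birkhoff} and \person{von Neumann} \cite{BvN} started from the
subspaces of a Hilbert space, and von Neumann went on to favour the
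projections of a factor of type $\IIone$. In either case the logic is derived
from the analysis. A central aim of quantum logic has been to reverse this
order and obtain the analysis from axioms about propositions
\cite{Neumann81,Mackey,Holland}.

\begin{mydefinition}\label{d:logic}
\begin{enumerate}
\item[a)] An \textsf{ortholattice} is a bounded lattice with an order
reversing involution $\neg$ such that $x\wedge\neg x=0$. Write $x\perp y$ for
$x\leq\neg y$. It is \textsf{$\sigma$-complete} if every countable subset has
a join. A \textsf{sentence} is, unless stated otherwise, a first-order sentence
in $\wedge,\vee,\neg,0,1$.
\item[b)] By a \textsf{factor} we always mean an \emph{infinite-dimensional}
von Neumann algebra $M$ with centre $\IC$. It is \textsf{separable} if its
predual is, equivalently, if it is isomorphic to a von Neumann algebra on
$\ell^2$.
\item[c)] The \textsf{quantum logic} $\Neu(M)$ of $M$ is the complete
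ortholattice of its projections. We identify these with their ranges. For the
algebra of all bounded operators on $\calH$ it is the Hilbert lattice
$\Gr(\calH)$.
\end{enumerate}
\end{mydefinition}

\begin{myremark}\label{r:limits}
Some limits to axiomatization are known.
\begin{enumerate}
\item[a)] By the L\"owenheim--Skolem Theorem, sentences alone never determine
an infinite lattice. We thus retain one infinitary assumption,
$\sigma$-completeness, as is customary for the events of a probability theory.
\item[b)] In finite dimension even this does not help. For $d\geq2$ the
subspace ortholattices of $\IC^d$ and of $\overline{\IQ}{}^d$ are complete and,
by Tarski's theorem, satisfy the same sentences. They are not isomorphic.
\item[c)] Identities cannot tell $\IIone$ factors apart: all of them have the
same, decidable, equational theory {\rm\cite{Herrmann}}.
\end{enumerate}
\end{myremark}

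\subsection{Background on Factors}

We use elementary von Neumann algebra theory freely \cite{Takesaki}, together
with the following results.

\begin{fact}\label{f:factors}
\begin{enumerate}
\item[a)] For every $m\geq1$, a factor contains matrix units
$(f_{rs})_{r,s\leq m}$ with $\sum_r f_{rr}=1$. In particular it has the form
$N^{3\times3}$ for a factor $N$.
\item[b)] Every separable factor is generated, as a von Neumann algebra, by one
element. See {\rm\cite{Wogen}} for properly infinite factors,
{\rm\cite{Suzuki}} for the hyperfinite $\IIone$ factor, and
{\rm\cite{Generator}} for arbitrary $\IIone$ factors.
\item[c)] \textsf{Up-Down Theorem} {\rm\cite[Thm.~2.4.3]{Pedersen}}: Let $B$ be
a unital $C^*$-algebra on a separable Hilbert space. Every selfadjoint element
of $B''$ is the strong limit of a decreasing sequence of operators, each of
which is the strong limit of a bounded increasing sequence of selfadjoint
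elements of $B$.
\item[d)] \textsf{Dye's Theorem} {\rm\cite{Dye}}: For factors $M,M'$ one has
$\Neu(M)\cong\Neu(M')$ iff $M'$ is isomorphic to $M$ or to the opposite algebra
$M^{\mathrm{op}}$.
\item[e)] An element of a $\IIone$ factor has trace zero iff it is a sum of ten
commutators $ab-ba$ {\rm\cite{Fack}}.
\item[f)] Von Neumann algebras $M,M'$ on $\ell^2$ are isomorphic iff
$M\otimes1$ and $M'\otimes1$ are unitarily conjugate on $\ell^2\otimes\ell^2$.
\end{enumerate}
\end{fact}
The last case of Item~b) is a recent preprint. Remark~\ref{r:generator} records
which of our results rely on it.

\subsection{Second-Order Arithmetic}

We present second-order arithmetic as the structure
$\calZ=(\IR;+,\cdot,\IN)$, where $\IN=\{1,2,\ldots\}$. The relations definable
in $\calZ$ with parameters are the projective ones \cite[\S37]{Kechris}.
Computable functions on $\IN$ are definable without parameters. For each $k$ we
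fix a definable map $(t,n_1,\ldots,n_k)\mapsto t(n_1,\ldots,n_k)\in\IN$ under
which every function $\IN^k\to\IN$ is represented by some real $t$. Likewise a
real encodes a vector in $\ell^2$, the matrix of a bounded operator, or a
sequence of such objects.

\begin{mydefinition}\label{d:code}
If the real $z$ encodes bounded operators $z_1,z_2,\ldots$ on $\ell^2$, call it
a \textsf{code} for the von Neumann algebra $M_z$ they generate. An isomorphism
closed class $\calC$ of separable factors is \textsf{describable} if
$\{z\mid M_z\in\calC\}$ is definable in $\calZ$ without parameters. A factor is
describable if its isomorphism class is.
\end{mydefinition}

\begin{observation}\label{o:code}
Any condition built from the algebraic operations and the scalar product by
quantifying over numbers, vectors, operators on $\ell^2$, and sequences of
these can be written as a formula of $\calZ$. This applies to ``$a\in M_z$'' by
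the Bicommutant Theorem. Hence it applies to ``$M_z$ is a factor'' and, for
each fixed sentence $\varphi$, to ``$\Neu(M_z)\models\varphi$''. By
Fact~\ref{f:factors}f) it applies to ``$M_y\cong M_z$'' and, transposing
matrices, to ``$M_y\cong M_z^{\mathrm{op}}$''.
\end{observation}

\begin{myexample}\label{x:describable}
\begin{enumerate}
\item[a)] The class of all separable factors is describable. So are the
subclasses of the $\IIone$ factors and of the hyperfinite factors.
\item[b)] A factor is describable as soon as it is generated by a sequence of
operators with definable matrix entries. This covers the type
$\mathrm{I}_\infty$ factor and the infinite tensor powers of a matrix algebra
with respect to a faithful state with rational weights. Weights
$(\frac12,\frac12)$ give the hyperfinite $\IIone$ factor, and weights
$(\frac16,\frac13,\frac12)$ the hyperfinite $\mathrm{III}_1$ factor.
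\item[c)] It also covers the group factor of every nontrivial finitely
presented ICC group, because the word problem is definable in arithmetic.
\end{enumerate}
\end{myexample}

\subsection{Overview: Earlier Work, Results, and Methods}

In the atomic case the reconstruction of Hilbert space from its lattice
culminated in \person{Sol\`er}'s Theorem \cite{Soler,Holland}. That route uses
atoms and the covering law, and so is confined to type~I. \person{Von Neumann}
\cite{Neumann81} recovered finite factors from continuous geometries equipped
with a real valued transition probability. Later characterizations such as
\cite{Bunce} impose conditions on a space of states. Neither kind of axiom is
first-order in the lattice, and neither singles out a particular factor.

Our starting point is the work of \person{Herrmann} and \person{Ziegler}
\cite{HZ}. They determine the strength of quantified quantum logic in each
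finite dimension, by interpreting matrix $*$-rings through orthonormal frames,
and close by turning to $\Gr(\calH)$ and to $\IIone$ factors. \person{Fritz}
\cite{Fritz} has since proved the first-order theory of $\Gr(\ell^2)$
undecidable. Here we determine what quantified quantum logic can express over
factors of every type.

\begin{results}
\begin{enumerate}
\item[a)] There is a sentence whose $\sigma$-complete models are precisely the
quantum logics of separable factors (Theorem~\ref{t:main}).
\item[b)] The quantum logic of a describable factor is the only
$\sigma$-complete model of one sentence (Corollary~\ref{c:categorical}). More
generally, a class of separable factors closed under opposites is axiomatized
in this sense by a sentence iff it is describable (Theorem~\ref{t:main}).
\item[c)] There is a sentence whose $\sigma$-complete models are precisely the
quantum logics of $\IIone$ factors, separable or not (Theorem~\ref{t:finite}).
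\item[d)] For separable $M$, the relations definable in $\Neu(M)$ with
parameters are exactly the projective ones. For describable $M$, truth in
$\Neu(M)$ is many-one equivalent to truth in second-order arithmetic
(Theorem~\ref{t:power}).
\item[e)] ZFC, if consistent, does not decide whether elementarily equivalent
quantum logics of separable factors are always isomorphic
(Theorem~\ref{t:independent}).
\end{enumerate}
\end{results}
Our axioms involve arithmetical coding. They show that finitely many laws about
propositions suffice, but we claim no physical motivation for them. The
decision problem for the identities of $\Gr(\calH)$, raised in \cite{HZ}, is
not treated here.

The graph calculus of Section~\ref{s:ring} is von Neumann's \cite{Neumann60},
in the form used in \cite{HZ}; compare \cite{Dye,Mori} for its use in operator
algebras. Deriving an axiomatization from a bi-interpretation with arithmetic
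is a method of \person{Khelif} and \person{Nies} for finitely generated groups
\cite{Khelif,Nies}. Related second-order codings are known for
infinite-dimensional classical groups \cite{Tolstykh} and for homeomorphism
groups \cite{Koberda}. The proof of Result~e) follows \person{Ajtai}'s argument
about countable structures \cite{Ajtai}.

Three further steps are needed. First, the bounded operators have to be
isolated in a lattice that need not be modular (Proposition~\ref{p:ring}).
Second, one formula has to evaluate polynomials of unbounded length, although a
finite factor has no room for even two orthogonal copies of its unit
(Lemma~\ref{l:recursion}). Third, countable joins have to force the real
numbers, and in Section~\ref{s:finite} the whole algebra, to be complete.

\section{Recovering the Algebra from its Projections}\label{s:ring}

\begin{convention}
Let $N$ be a factor on a Hilbert space $\calK$ and let $M=N^{3\times3}$ act on
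$\calK^3$. Separability is assumed only where stated. All formulae constructed
below are independent of $N$; only the values of their parameters depend on it.
\end{convention}
Let $A_j$ be the $j$-th coordinate subspace and $e_j\in M$ the projection onto
it. For $\{j,k,l\}=\{1,2,3\}$ and $a\in N$ consider the negative graph
\[ \Gamma_{jk}(a)\;:=\;\{x\in\calK^3\mid x_k=-ax_j,\ x_l=0\}\;\in\;\Neu(M). \]
The $A_j$ and the $A_{jk}:=\Gamma_{jk}(1)=A_{kj}$ form the \textsf{frame}
$\bar A$. A join is the \emph{closure} of a sum, so we have to check that the
sums which occur are closed.

\begin{mylemma}\label{l:graphs}
Let $a,b\in N$. For $X,Y\in\Neu(M)$ put
$Y_{13}:=(Y\vee A_{23})\wedge(A_1\vee A_3)$ and
\[ X\ominus Y\;:=\;\big([(Y_{13}\vee A_2)\wedge(X\vee A_{23})]\vee A_3\big)
   \wedge(A_1\vee A_2). \]
\begin{enumerate}
\item[a)] $\big(\Gamma_{jk}(a)\vee\Gamma_{kl}(b)\big)\wedge(A_j\vee A_l)
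 =\Gamma_{jl}(ba)$.
\item[b)] $\Gamma_{12}(a)\ominus\Gamma_{12}(b)=\Gamma_{12}(a-b)$.
\item[c)] $(A_1\vee A_2)\wedge\neg\Gamma_{12}(a)=\Gamma_{21}(-a^*)$.
\item[d)] For \emph{every} $Y\leq A_1\vee A_2$ one has
 $A_1\ominus Y=\{(\xi,-\eta,0)\mid(\xi,\eta,0)\in Y\}$.
\end{enumerate}
\end{mylemma}
\begin{proof}
a) The sum $\Gamma_{jk}(a)+\Gamma_{kl}(b)$ equals the closed subspace
$\{x\mid x_l+bx_k+bax_j=0\}$. Now put $x_k=0$.

b) For $Y=\Gamma_{12}(b)$, Item~a) gives $Y_{13}=\Gamma_{13}(b)$. The square
bracket is thus described by $x_3=-bx_1$ and $x_3+x_2+ax_1=0$. Its sum with
$A_3$ is the closed subspace $\{x\mid x_2=(b-a)x_1\}$.

c) A vector $(\xi,\eta,0)$ is orthogonal to $\Gamma_{12}(a)$ iff
$\xi=a^*\eta$.

d) The sum $Y+A_{23}=\{x\mid(x_1,x_2+x_3,0)\in Y\}$ is closed. Hence
$Y_{13}=\{(\xi,0,\eta)\mid(\xi,\eta,0)\in Y\}$, and the square bracket equals
$\{(\xi,-\eta,\eta)\mid(\xi,\eta,0)\in Y\}$. Its sum with $A_3$ is the closed
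subspace $\{x\mid(x_1,-x_2,0)\in Y\}$.
\qed\end{proof}
Taking one factor equal to $1$ in a) replaces either index of a graph by the
third index. So any of the six graphs of $a$ is obtained from any other by a
term in $\bar A$. Consequently the $*$-ring operations of $N$ are given on
\[ \calR\;:=\;\{\Gamma_{12}(a)\mid a\in N\} \]
by ortholattice terms. In finite dimension $\calR$ consists of all complements
of $A_2$ in $A_1\vee A_2$. In our setting these complements include graphs of
unbounded operators, and another definition is required.

\begin{myproposition}\label{p:ring}
\begin{enumerate}
\item[a)] An element $Y\leq A_1\vee A_2$ has the form $\Gamma_{12}(u)$ with
$u\in N$ unitary iff $A_1\ominus Y=(A_1\vee A_2)\wedge\neg Y$.
\item[b)] $\calR$ is definable in $\Neu(M)$ from $\bar A$.
\item[c)] There is a term in $\bar A$ and nine variables which defines a
surjection $\pi:\calR^9\to\Neu(M)$.
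\item[d)] The map $\iota$ which sends a projection matrix over $N\cong\calR$ to
its range is definable from $\bar A$.
\end{enumerate}
\end{myproposition}
\begin{proof}
a) Let $p\in N^{2\times2}$ be the projection onto $Y$ and
$s=\operatorname{diag}(1,-1)$. By Lemma~\ref{l:graphs}d) the equation says
$sps=1-p$, that is, $p_{11}=p_{22}=\frac12$. In that case $p=p^*=p^2$ shows
that $u:=-2p_{21}$ is unitary and that
$p=\frac12\left(\begin{smallmatrix}1&-u^*\\-u&1\end{smallmatrix}\right)$.
Conversely, for every unitary $u$ this matrix is the projection onto
$\Gamma_{12}(u)$.

b) Let $S$ be the set of sums of four unitaries of $N$. By a) its image in
$\calR$ is definable. A selfadjoint contraction $a$ equals $u+u^*$ for the
unitary $u=a/2+\ii\sqrt{1-a^2/4}$, so $S$ contains all contractions. The
nonzero scalars in $S$ are definable, being its nonzero elements that commute
with all unitaries. Such a scalar $c$ has
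$\Gamma_{23}(c)=\Gamma_{32}(c^{-1})$. For $b\in S$ it follows that
\[ \big(\Gamma_{13}(b)\vee\Gamma_{23}(c)\big)\wedge(A_1\vee A_2)
   \;=\;\Gamma_{12}(c^{-1}b). \]
Every element of $N$ has the form $c^{-1}b$.

c) For $s=(s_1,s_2,s_3)\in N^3$ the subspace
$G_j(s):=\{x\mid x_m=s_mx_j\text{ for }m=1,2,3\}$ is given by the term
\[ \big([A_j\wedge\Gamma_{jk}(1-s_j)]\vee A_k\vee A_l\big)\wedge
   \big(\Gamma_{jk}(-s_k)\vee A_l\big)\wedge\big(\Gamma_{jl}(-s_l)\vee A_k\big). \]
Put $\pi(s,s',s''):=G_1(s)\vee G_2(s')\vee G_3(s'')$.

Given $p\in\Neu(M)$, we choose pivots as in Gaussian elimination. Let
$p_1\leq p$ be the spectral projection of $pe_1p$ for $[\frac13,1]$ and
$p':=p-p_1$. Let $p_2\leq p'$ be that of $p'e_2p'$ for the same interval, and
$p_3:=p'-p_2$. Then $p_3e_1p_3$ and $p_3e_2p_3$ are at most $p_3/3$. Since
$e_1+e_2+e_3=1$, we get $p_je_jp_j\geq p_j/3$ for all three $j$.

Let $T:=(p_je_jp_j)^{-1}p_je_j$, with the inverse taken in $p_jMp_j$ (and $T=0$
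if $p_j=0$). From $p_jT=T$ and $Tp_j=p_j$ we see that the range of $p_j$ is
$\{x\mid Tx=x\}$. Only the $j$-th column $s$ of $T$ can be nonzero, so this
range is $G_j(s)$. Finally $p=p_1\vee p_2\vee p_3$.

d) The three subspaces joined in $\pi(s,s',s'')$ are the kernels of matrices
$B_1,B_2,B_3$ whose entries are ring terms in $s,s',s''$. Their join is the
least projection $p$ such that $B_jX=0$ implies $pX=X$, for all $j$ and all
$X\in N^{3\times3}$. This is a first-order condition on $p,s,s',s''$ in $N$. By
c), $\iota(p)=Y$ holds iff $Y=\pi(s,s',s'')$ for some $s,s',s''$ satisfying it.
\qed\end{proof}
From now on we identify $N$ with $\calR$. Whatever is definable in the $*$-ring
$N$ is then definable in $\Neu(M)$.

\section{Recursion inside a Factor}\label{s:recursion}

In $N$ the reals are definable as the selfadjoint central elements. The
operator order is definable too, since $a\leq b$ iff $b-a=c^*c$ for some $c$.
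For real $\lambda$ and $k\in N$ let $E_\lambda(k)$ denote the largest
projection $q$ with $(\lambda k-1)q=0$.

Choose pairwise orthogonal nonzero projections $q_1,q_2,\ldots$ in $N$ and put
$h:=\sum_n q_n/n$. Then
\begin{equation}\label{e:N}
\IN=\{\lambda\in\IR\mid E_\lambda(h)\neq0\}
\qquad\text{and}\qquad q_n=E_n(h).
\end{equation}
Hence $\calZ$ is definable in $N$. So is, in $\Neu(M)$, the sequence of
pairwise orthogonal nonzero elements
\begin{equation}\label{e:Q}
Q_n\;:=\;A_1\wedge\Gamma_{12}(1-q_n)\;=\;q_n\calK\times\{0\}\times\{0\}.
\end{equation}
We admit $h$ and $\ii$ as parameters in the rest of this section.

One would like to define a recursive sequence by storing all its values in a
single operator. In a finite factor they do not fit side by side. We therefore
store only one narrow column of each value, and let a universal quantifier run
over the columns.

\begin{mylemma}\label{l:recursion}
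Let $n\mapsto a_n$ and $n\mapsto b_n$ be definable maps $\IN\to N$, possibly
depending on further arguments. Then the sequence given by $y_1=0$ and
$y_{n+1}=a_ny_n+b_n$ is definable, uniformly in these arguments. In particular
this holds for the partial sums and partial products of a definable sequence.
\end{mylemma}
\begin{proof}
We claim that $y=y_m$ is equivalent to the following first-order condition, in
which $E_n$ abbreviates $E_n(k)$:
\begin{quote}
For all $k,v,X,Y\in N$: if $XE_1=0$, and if all $n\in\IN$ with $n<m$ satisfy
\[ YE_{n+1}=YE_nvE_{n+1}\quad\text{and}\quad
   XE_{n+1}=(a_nX+b_nY)E_nvE_{n+1}, \]
then $XE_m=yYE_m$.
\end{quote}
The premises imply $XE_n=y_nYE_n$ for $n\leq m$ by induction, since then
\[ XE_{n+1}=(a_ny_n+b_n)YE_nvE_{n+1}=y_{n+1}YE_{n+1}. \]
So $y_m$ satisfies the condition.

Conversely, let $y$ satisfy it. Take matrix units $(f_{rs})_{r,s\leq m}$ in $N$
from Fact~\ref{f:factors}a), fix $r\leq m$, and put
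\[ k=\sum_{n\leq m}f_{nn}/n,\quad v=\sum_{n<m}f_{n,n+1},\quad
   Y=\sum_{n\leq m}f_{rn},\quad X=\sum_{n\leq m}y_nf_{rn}. \]
Then $E_n=f_{nn}$, $YE_n=f_{rn}$, and $XE_n=y_nf_{rn}$, so the premises hold.
It follows that $(y-y_m)f_{rm}=0$. Multiplying by $f_{mr}$ on the right and
summing over $r$ gives $y=y_m$.

For sums take all $a_n=1$. For products take $b_1=1$ and all other $b_n=0$.
\qed\end{proof}
Fix a computable enumeration $w_1,w_2,\ldots$, without repetitions, of the
polynomials over $\IQ(\ii)$ in two noncommuting variables $Z,Z^*$.

\begin{myproposition}\label{p:onto}
\begin{enumerate}
\item[a)] The map $\IN\times N\to N$, $(m,g)\mapsto w_m(g)$, is definable.
\item[b)] Let $N$ be separable and generated by $g$. Then a surjection
$\theta$ from a subset $D\subseteq\IR$ onto $\Neu(M)$ is definable from
$\bar A,h,\ii,g$. As a map, it does not depend on the choice of $h$.
\end{enumerate}
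\end{myproposition}
\begin{proof}
a) The number of monomials of $w_m$, their coefficients, their lengths, and
their individual letters are computable from the respective indices, hence
definable in $\calZ$. Apply Lemma~\ref{l:recursion} once to multiply out each
monomial, and again to add them up.

b) For a real $t$ and $r=1,\ldots,18$ put
\[ x_r(t)\;:=\;\inf_n\ \sup_m\ \lim_k\ \operatorname{Re}w_{t(r,n,m,k)}(g), \]
where $\operatorname{Re}a=(a+a^*)/2$. The limit is taken in norm, and supremum
and infimum refer to the order of the selfadjoint part of $N$. Let $D$ be the
set of those $t$ for which all of these exist. For selfadjoint $a$ the bound
$\|a\|\leq\varepsilon$ means $-\varepsilon\leq a\leq\varepsilon$. So by a), $D$
and the $x_r$ are definable. Let
\[ \theta(t)\;:=\;\pi\big(x_1(t)+\ii x_2(t),\ \ldots,\ x_{17}(t)+\ii x_{18}(t)\big). \]
The norm limits exhaust the selfadjoint part of the $C^*$-algebra generated by
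$1$ and $g$, whose bicommutant is $N$. The strong limit of a bounded monotone
sequence is its supremum or infimum in $N$. By Fact~\ref{f:factors}c),
therefore, $(x_r(t))_{r\leq18}$ ranges over all tuples of selfadjoint elements
of $N$. Now use Proposition~\ref{p:ring}c).
\qed\end{proof}

\section{One Sentence Suffices for a Describable Class}\label{s:main}

We now read the formulae of Sections~\ref{s:ring} and~\ref{s:recursion} in an
arbitrary ortholattice $L$, with an arbitrary tuple $\bar c$ in place of the
parameters $\bar A,h,\ii,g$. They then define certain relations on $L$, about
which nothing is known a priori. Denote by $\bR$ and $\bN$ the sets defined by
the formulae for $\IR$ and $\IN$, and keep the names $Q_n$, $D$, $\theta$.

\subsection{Countable Joins Enforce Standard Arithmetic}

Each of the following is a single first-order condition on $\bar c$.
\begin{enumerate}
\item[(A1)] The ring operations make $\bR$ an ordered field whose nonnegative
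elements are the squares. $\bN$ is an unbounded set of positive elements of
$\bR$ that contains $1$ and is closed under adding $1$.
\item[(A2)] $n\mapsto Q_n$ is a map $\bN\to L\setminus\{0\}$ with
$Q_n\perp Q_m$ for $n\neq m$.
\item[(A3)] For all $x\in L$: if $S_x:=\{n\in\bN\mid Q_n\leq x\}$ contains $1$
and is closed under adding $1$, then $S_x=\bN$.
\item[(A4)] For all $x\in L$: if
$\{k/l\mid k,l\in\bN,\ (k+l)^2+k\in S_x\}$ is nonempty and bounded, then it has
a least upper bound in $\bR$.
\end{enumerate}
By (\ref{e:N}) and (\ref{e:Q}) they hold in every $\Neu(M)$ for the intended
parameters.

\begin{mylemma}\label{l:standard}
If $L$ is $\sigma$-complete and $\bar c$ satisfies {\rm(A1)--(A4)}, then
$(\bR;+,\cdot,\bN)\cong\calZ$.
\end{mylemma}
\begin{proof}
Every countable $S\subseteq\bN$ equals $S_x$ for $x:=\bigvee_{n\in S}Q_n$.
Indeed, $m\notin S$ gives $x\leq\neg Q_m$, so that $Q_m\leq x$ would imply
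$Q_m=0$.

Applied to $S=\{1,1+1,\ldots\}$, this and (A3) show $\bN=\IN$. By (A1) the field
$\bR$ is then Archimedean, and we may regard it as an ordered subfield of
$\IR$. Let $\rho>0$ be any real. The map $(k,l)\mapsto(k+l)^2+k$ is injective,
so for suitable $x$ the set in (A4) is $\IQ\cap(0,\rho)$. Its least upper bound
in $\bR$ can only be $\rho$, since $\bR$ contains $\IQ$. Hence $\bR=\IR$.
\qed\end{proof}

\subsection{The Axiomatization}

\begin{theorem}\label{t:main}
Let $\calC$ be an isomorphism closed class of separable factors.
\begin{enumerate}
\item[a)] If $\calC$ is describable, there is a sentence $\Phi_\calC$ such that
for every $\sigma$-complete ortholattice $L$
\[ L\models\Phi_\calC\quad\Leftrightarrow\quad
   L\cong\Neu(M)\text{ for some }M\in\calC. \]
It can be computed from a formula describing $\calC$.
\item[b)] Conversely, if $\calC$ is closed under opposites and such a sentence
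exists, then $\calC$ is describable.
\end{enumerate}
\end{theorem}
\begin{proof}
a) For a code $z$ let $N_z$ be the von Neumann algebra generated by its first
operator $z_1$. If $N_z$ is a factor, let
$\theta_z:D_z\to\Neu(N_z^{3\times3})$ be the surjection of
Proposition~\ref{p:onto}b) for $g=z_1$. By Observation~\ref{o:code} there are
formulae of $\calZ$ with the following meanings:
\begin{align*}
\psi(z)&:\quad N_z\text{ is a factor and }N_z^{3\times3}\in\calC,\\
\delta(z,t)&:\quad t\in D_z,\\
\omega(z,s,t)&:\quad \theta_z(s)\perp\theta_z(t).
\end{align*}
Let $\Phi_\calC$ assert that some $\bar c$ satisfies (A1)--(A4) and the next two
conditions, where $\psi,\delta,\omega$ are evaluated in $(\bR;+,\cdot,\bN)$.
\begin{enumerate}
\item[(A5)] $\theta$ is a map from $D\subseteq\bR$ onto $L$.
\item[(A6)] There is $z\in\bR$ with $\psi(z)$ such that
$D=\{t\in\bR\mid\delta(z,t)\}$ and such that, for all $s,t\in D$, one has
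$\theta(s)\perp\theta(t)$ iff $\omega(z,s,t)$.
\end{enumerate}
Let $M\in\calC$. By Fact~\ref{f:factors}a+b) there is a code $z$ with
$M\cong N_z^{3\times3}$. The intended parameters and this $z$ witness
$\Neu(M)\models\Phi_\calC$.

Conversely, let $L$ be a $\sigma$-complete model. By Lemma~\ref{l:standard} the
witness $z$ in (A6) is a real number, and $\psi,\delta,\omega$ have their
intended meanings. Thus $M:=N_z^{3\times3}$ belongs to $\calC$. Moreover
$\theta$ and $\theta_z$ map the same set $D$ onto $L$ and onto $\Neu(M)$, and
\[ \theta(s)\perp\theta(t)\quad\Leftrightarrow\quad\theta_z(s)\perp\theta_z(t). \]
In any ortholattice, $x\leq y$ holds iff every element orthogonal to $y$ is
orthogonal to $x$. So $\theta(t)\mapsto\theta_z(t)$ is a well defined order
isomorphism. It preserves $\neg$, because $\neg x$ is the largest element
orthogonal to $x$.

b) By Fact~\ref{f:factors}d), $M_z\in\calC$ holds iff $M_z$ is a factor and
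$\Neu(M_z)$ satisfies the given sentence. Apply Observation~\ref{o:code}.
\qed\end{proof}

\begin{mycorollary}\label{c:categorical}
For every describable factor $M$ there is a sentence having $\Neu(M)$ as its
only $\sigma$-complete model, up to isomorphism. A factor whose quantum logic
satisfies this sentence is isomorphic to $M$ or to $M^{\mathrm{op}}$. This
applies to all factors of Example~\ref{x:describable}b+c).
\end{mycorollary}
Note that modularity, orthomodularity, and the existence of states are not
assumed of $L$. Where they hold, they follow from the sentence together with
$\sigma$-completeness.

\begin{digression}
The usual model theory of $\IIone$ factors uses continuous logic and the trace
norm. There, every separable $\IIone$ factor shares its theory with continuum
many nonisomorphic separable ones {\rm\cite{FHS}}. The lattice language is so
much stronger because it speaks about exact kernels, as in {\rm(\ref{e:N})},
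and these are not continuous in the trace norm.
\end{digression}

\section{Type $\IIone$ Factors of Arbitrary Size}\label{s:finite}

Without separability the lattice may be too large to be enumerated by reals. For
the factors von Neumann had in mind we can instead axiomatize the algebra
directly. The difficulty is that one axiom can demand limits only for definable
sequences. To reach all sequences we compress them into orthogonal corners, a
device familiar from work on the generator problem \cite{Shen}, and then take a
single countable join.

\begin{theorem}\label{t:finite}
There is a sentence whose $\sigma$-complete models are, up to isomorphism,
precisely the ortholattices $\Neu(M)$ with $M$ a factor of type $\IIone$.
\end{theorem}
\begin{proof}
If $M=N^{3\times3}$ is of type $\IIone$, then so is $N$. Its normalized trace
$\tau$ is definable by Fact~\ref{f:factors}e). Write
$\|a\|_2=\tau(a^*a)^{1/2}$, and say that $a$ is \emph{bounded by} $\lambda$ if
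$\|ax\|_2\leq\lambda\|x\|_2$ for all $x\in N$.

The sentence asserts that some parameters satisfy (A1)--(A4) and the following
conditions, in which $N$ is the set defined by the formula for $\calR$.
\begin{enumerate}
\item[(B1)] $N$ is a unital $*$-ring with centre $\bR+\ii\bR$, where $\ii^2=-1$
and $\ii^*=-\ii$.
\item[(B2)] $\tau$ is a faithful tracial state on $N$, and every $a\in N$ is
bounded by some $\lambda\in\bR$.
\item[(B3)] $\iota$ is a bijection from the projections of $N^{3\times3}$ onto
$L$, and $pq=0$ iff $\iota(p)\perp\iota(q)$.
\item[(B4)] For each $y\in N$, the formula of Proposition~\ref{p:onto}a) defines
a map $m\mapsto w_m(y)$ on $\bN$. It is a unital $*$-algebra homomorphism over
$\IQ(\ii)$ with $Z\mapsto y$, with respect to the arithmetically defined
operations on indices. Whenever $t\in\bR$ and the sequence
$(w_{t(n)}(y))_{n\in\bN}$ is uniformly bounded and $\|\cdot\|_2$-Cauchy, it has a
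$\|\cdot\|_2$-limit in $N$. Denote the set of these limits by $W(y)$.
\item[(B5)] For every projection $q\in N$ and all $a,b\in qNq$ there is
$y\in qNq$ with $a,b\in W(y)$.
\item[(B6)] For some $y_0\in N$, the ring $W(y_0)$ has centre $\bR+\ii\bR$ and no
minimal projections.
\end{enumerate}

\emph{The axioms hold in $\Neu(M)$.} Conditions (B1)--(B4) are clear from the
preceding sections and from the $\|\cdot\|_2$-completeness of bounded balls in
$N$. By Kaplansky's Density Theorem, $W(y)$ is the von Neumann algebra
generated by $y$. Every countable subset of a $\IIone$ factor lies in a
separable $\IIone$ subfactor, and this has a single generator by
Fact~\ref{f:factors}b). This gives (B6). Applied to $qNq$ for $q\neq0$ it gives
(B5): add a multiple of $q$ to the generator $y$ to make it invertible in
$qNq$, which ensures $q\in W(y)$.

\emph{The algebra of a model.} Let $L$ be a $\sigma$-complete model. By
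Lemma~\ref{l:standard}, (B1), and (B2), $N$ is a complex $*$-algebra acting
faithfully by bounded operators on $\calK:=L^2(N,\tau)$. Its bicommutant
$\widehat N$ is a von Neumann algebra to which $\tau$ extends as a faithful
normal trace. Every sequence of indices is encoded by some $t\in\bR=\IR$. So by
(B4) and Kaplansky's Theorem, $W(y)$ is the full von Neumann subalgebra of
$\widehat N$ generated by $y$, and it is contained in $N$. In particular
$y\in W(y')$ implies $W(y)\subseteq W(y')$. Iterating (B5) thus yields:
\begin{equation}\label{e:finite}
\text{every finite subset of $qNq$ lies in $W(y)$ for some $y\in qNq$.}
\end{equation}

\emph{Every sequence $a_1,a_2,\ldots\in N$ lies in one $W(y)$.} By (B6),
$W(y_0)$ is a $\IIone$ factor. Choose in it pairwise orthogonal projections
$r_n$ of trace $2^{-n}$ and partial isometries $v_{nj}$ ($1\leq j\leq2^n$) with
\[ v_{nj}^*v_{nj}=r_n\qquad\text{and}\qquad\sum\nolimits_j v_{nj}v_{nj}^*=1. \]
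By (\ref{e:finite}) there is $y_n\in r_nNr_n$ such that $W(y_n)$ contains $r_n$
and all $v_{nj}^*a_nv_{nk}$. Let $P_n$ be the projection onto
$\{(\xi,y_n\xi,0)\mid\xi\in r_n\calK\}$. Its entries lie in
$W(y_n)\subseteq N$. With the inverse taken in the corner of $r_n$, they satisfy
\begin{equation}\label{e:decode}
(P_n)_{11}=(r_n+y_n^*y_n)^{-1},\qquad (P_n)_{21}=y_n(P_n)_{11}.
\end{equation}
Moreover $P_n\leq R_n:=\operatorname{diag}(r_n,r_n,r_n)$.

By $\sigma$-completeness and (B3) there is a projection $P\in N^{3\times3}$ with
$\iota(P)=\bigvee_n\iota(P_n)$. As $\iota$ preserves and reflects
orthogonality, it preserves and reflects order. Hence $P\geq P_n$. Also
$R_n-P_n$ is orthogonal to every $P_m$, and therefore to $P$. Together this
gives $PR_n=P_n$.

Use (\ref{e:finite}) with $q=1$ to find $y$ such that $W(y)$ contains $y_0$ and
the nine entries of $P$. Then $W(y)$ contains all $r_n$ and $v_{nj}$, hence the
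entries of every $P_n$, and hence every $y_n$ by (\ref{e:decode}). So it contains
\[ a_n=\sum\nolimits_{j,k}v_{nj}(v_{nj}^*a_nv_{nk})v_{nk}^*. \]

\emph{Conclusion.} Each element of $\widehat N$ is the $\|\cdot\|_2$-limit of a
bounded sequence from $N$. This sequence lies in some $W(y)\subseteq N$, and so
does its limit. Thus $N=\widehat N$ is a finite von Neumann algebra. It has
centre $\IC$ by (B1) and infinite dimension by (B6). Finally
$L\cong\Neu(N^{3\times3})$ by (B3).
\qed\end{proof}

\section{The Strength of Quantified Quantum Logic}\label{s:power}

\subsection{Definability and Complexity}

Over $\Gr(\IC^d)$ with $d\geq3$ fixed, quantified quantum logic amounts to the
theory of the real field \cite{HZ}. Its counterpart over a factor is obtained by
adding the integers.

\begin{theorem}\label{t:power}
\begin{enumerate}
\item[a)] Let $M$ be separable and give $\Neu(M)$ the strong operator topology.
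A relation on $\Neu(M)$ is definable with parameters iff it is projective.
\item[b)] There is a computable translation $\varphi\mapsto\varphi'$ from
sentences of $\calZ$ to ortholattice sentences such that, for every factor $M$,
one has $\calZ\models\varphi$ iff $\Neu(M)\models\varphi'$.
\item[c)] For describable $M$, the first-order theories of $\Neu(M)$ and of
$\calZ$ are many-one equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
a) Write $M=N_z^{3\times3}$. By Observation~\ref{o:code} every definable
relation is projective, and so is the graph of $\theta_z$. The preimage under
$\theta_z$ of a projective relation is therefore projective, that is, definable
in $\calZ$ with parameters. Both $\calZ$ and the surjection $\theta_z$ are
definable in $\Neu(M)$, hence so is the relation itself.

b) Let $\varphi'$ say that some $\bar c$ satisfies (A1)--(A4) and that $\varphi$
holds in the resulting $(\bR;+,\cdot,\bN)$. Such $\bar c$ exist, and by
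Lemma~\ref{l:standard} each of them yields a copy of $\calZ$.

c) One reduction is b). For the other, $\Neu(M)\models\chi$ holds iff
$\Neu(M_z)\models\chi$ for some $z$ with $M_z\cong M$. This is a sentence of
$\calZ$ computable from $\chi$.
\qed\end{proof}

\subsection{Elementary Equivalence versus Isomorphism}

Only countably many factors are describable. It remains to ask whether the
whole first-order theory always determines the logic:
\begin{equation}\label{e:tarski}
\text{For all separable factors $M,M'$:}\quad
\Neu(M)\equiv\Neu(M')\ \Rightarrow\ \Neu(M)\cong\Neu(M').
\end{equation}

\begin{fact}[\cite{Sasyk}]\label{f:E0}
Isomorphism of countable structures is Borel reducible to isomorphism of
separable $\IIone$ factors. In particular there is a Borel map $f$ from
$\{0,1\}^\IN$ to codes of $\IIone$ factors such that $M_{f(x)}\cong M_{f(y)}$
iff $x$ and $y$ differ in only finitely many places.
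\end{fact}

\begin{theorem}\label{t:independent}
\begin{enumerate}
\item[a)] The Axiom of Constructibility implies {\rm(\ref{e:tarski})}.
\item[b)] After adding one Cohen real to a model of ZFC, there are infinitely
many separable $\IIone$ factors whose quantum logics are elementarily
equivalent and pairwise nonisomorphic.
\end{enumerate}
Thus {\rm(\ref{e:tarski})} is independent of ZFC, provided ZFC is consistent.
\end{theorem}
\begin{proof}
We refer to \cite{Jech} for the set theory used.

a) Under this axiom $\IR$ has a well-ordering definable in $\calZ$ without
parameters. Let $z(M)$ be the first code, in this well-ordering, of a factor
isomorphic to $M$ or $M^{\mathrm{op}}$. For rational $\rho$ consider the class
$\calC_\rho$ of those $M$ with $z(M)<\rho$ in the usual order of $\IR$. It is
describable and closed under opposites. By Theorem~\ref{t:main}a) and
Fact~\ref{f:factors}d), $M\in\calC_\rho$ holds iff
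$\Neu(M)\models\Phi_{\calC_\rho}$. The theory of $\Neu(M)$ therefore determines
the real $z(M)$, and with it $\Neu(M)$.

b) Fix $f$ from Fact~\ref{f:E0} in the ground model $V$, and let $c$ be a Cohen
real over $V$. Isomorphism of coded factors is an analytic relation by
Fact~\ref{f:factors}f). So the stated properties of $f$ are $\Pi^1_2$ in a Borel
code for $f$, and they persist in $V[c]$ by Shoenfield's Theorem.

Let $\chi$ be a sentence. Flipping finitely many bits of $c$ leaves $M_{f(c)}$
unchanged up to isomorphism. Any two Cohen conditions become compatible after
such a flip. Hence the empty condition decides whether
$\Neu(M_{f(c)})\models\chi$.

For $x\in\{0,1\}^\IN\cap V$ the bitwise sum $c+x$ is again a Cohen real, and
$V[c+x]=V[c]$. It follows that in $V[c]$ all $\Neu(M_{f(c+x)})$ have the same
theory. Let $x$ run through infinitely many sequences that pairwise differ
infinitely often. The resulting factors are pairwise nonisomorphic, and by
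Fact~\ref{f:factors}d) at most two of them share a quantum logic.
\qed\end{proof}

\begin{myremark}\label{r:generator}
The preprint {\rm\cite{Generator}} enters only through
Fact~\ref{f:factors}b). It is used in Theorems~\ref{t:finite}
and~\ref{t:independent}a), and in Theorem~\ref{t:main}a),
Corollary~\ref{c:categorical}, and Theorem~\ref{t:power}a) as far as they concern
$\IIone$ factors that are not hyperfinite. The categorical axiomatizations of the
hyperfinite $\IIone$ factor and of all describable factors of types
$\mathrm{I}_\infty$, $\mathrm{II}_\infty$, and $\mathrm{III}$ do not depend on it.
\end{myremark}

\begin{myquestion}
How many quantifier alternations does a categorical sentence for the
hyperfinite $\IIone$ factor need? Does Theorem~\ref{t:finite} extend to
nonseparable factors of type $\mathrm{III}$, where no trace is available?
\end{myquestion}

\end{document}
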